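\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.1in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathbf B}
\newcommand{\f}{\mathbf f}
\newcommand{\m}{\mathbf m}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\title[Canonical bases and quiver Hecke superalgebras]{Canonical bases and simple modules of quiver Hecke superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the character of every simple module over a quiver Hecke superalgebra satisfies a congruence modulo $2$ at each odd vertex, and we construct dual canonical basis elements that violate it. As a consequence, the odd analogue of the theorem of Varagnolo--Vasserot and Rouquier is false for every connected symmetric Cartan datum of rank at least two with an odd vertex. It fails for all parameters and in every nontrivial integrable highest weight module. The two bases also differ for every connected symmetrizable datum with at least two odd vertices.
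\end{abstract}

\maketitle

\section*{Introduction}

Quiver Hecke algebras were introduced by Khovanov--Lauda \cite{KL} and Rouquier \cite{R08} in order to categorify Lusztig's algebra $\f$, the negative part of a quantum group. For a symmetric Cartan datum, in characteristic zero and with suitable parameters, Varagnolo--Vasserot \cite{VV} and Rouquier \cite{R12} proved that the indecomposable projective modules correspond to the canonical basis $\B$ of $\f$, as Khovanov and Lauda had conjectured. Equivalently, the characters of the simple modules form the dual canonical basis.

Kang, Kashiwara and Tsuchioka \cite{KKT} defined quiver Hecke \emph{superalgebras}, for Cartan data in which some vertices are declared odd. These algebras govern the representations of spin symmetric groups and of Hecke--Clifford superalgebras. By Kang--Kashiwara--Oh \cite{KKO} they again categorify $\f$, and their cyclotomic quotients categorify the integrable highest weight modules $V(\lambda)$. When the parity shift is retained as a parameter $\pi$ with $\pi^2=1$, one obtains the covering algebra of Hill--Wang \cite{HW}. Clark, Hill and Wang \cite{CHW} constructed a canonical basis of the covering algebra, which becomes $\B$ at $\pi=1$.

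These results raise the odd analogue of the Khovanov--Lauda conjecture: do the simple modules of a quiver Hecke superalgebra give the dual canonical basis, at least in symmetric type and for some choice of parameters? We show that they do not. The two bases differ even after setting $v=\pi=1$ and allowing arbitrary signs. Throughout, the ground field is algebraically closed of characteristic different from $2$.

\begin{theorem}[{\textbf{=Theorem \ref{thm:symmetric}}}]\label{thm:intro-symmetric}
Assume that the Cartan matrix is symmetric and connected, of rank at least two, and that some vertex is odd. Then for any parameters and any dominant weight $\lambda$ with $\dim V(\lambda)>1$, some element of the dual canonical basis of $V(\lambda)$ is not the character of a simple module, even up to sign.
\end{theorem}

In rank one the two bases agree, and the case without odd vertices is that of \cite{VV,R12}. So Theorem~\ref{thm:intro-symmetric} settles the question for all connected symmetric data.

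The obstruction is a congruence. For a monomial $\m=\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)}$ in the divided powers, let $\chi_L(\m)\in\mathbb N$ be the value on $\m$ of the character of a module $L$, and put
\[
 \kappa_i(\m)=\sum_{t;\ i_t=i}\binom{n_t}{2}\in\mathbb Z/2\mathbb Z .
\]

\begin{theorem}[{\textbf{=Theorem \ref{thm:parity}}}]\label{thm:intro-parity}
Let $i$ be an odd vertex and let $L$ be a simple module. Then $\kappa_i$ takes the same value on all monomials $\m$ for which $\chi_L(\m)$ is odd.
\end{theorem}

The smallest instance of the obstruction is in type $A_1^{(1)}$. There $\theta_1^{(2)}\theta_0^{(2)}$ belongs to $\B$, and its coefficient in $\theta_1\theta_0\theta_1\theta_0$ is one. The dual basis element is therefore odd on two monomials with different values of $\kappa_0$. The coefficient one reflects the fact that a general representation of the Kronecker quiver of dimension $(2,2)$ has a finite nonzero number of subrepresentations of dimension $(1,1)$.

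In general, we construct two orthogonal representations of a quiver with automorphism along a path of the Dynkin diagram. We then insert the monomial of an extremal vector between the resulting canonical basis element and the highest weight vector. This preserves the relevant coefficients and carries the obstruction into $V(\lambda)$. The first step does not require the datum to be symmetric. Let $d_j$ denote the symmetrizing integers.

\begin{theorem}[{\textbf{=Theorem \ref{thm:general}}}]\label{thm:intro-general}
Assume that the Cartan matrix is symmetrizable and connected, and that there are an odd vertex $i$ and a vertex $k\neq i$ such that $d_k/\gcd(d_i,d_k)$ is odd. Then for any parameters, some dual canonical basis element is not the character of a simple module, even up to sign. The hypothesis holds whenever there are at least two odd vertices.
\end{theorem}

This includes type $D_{\ell+1}^{(2)}$, the type attached to Hecke--Clifford superalgebras at roots of unity of order $4(\ell+1)$ \cite{T,KKT}. In that type we again obtain the failure in every nontrivial $V(\lambda)$ (\S\ref{subsec:D}). Theorem~\ref{thm:intro-general} does not cover all symmetrizable data. It leaves out those with a single odd vertex $i$ such that every $d_k/\gcd(d_i,d_k)$, $k\ne i$, is even, for example $\mathfrak{osp}(1|2n)$ and $A_{2\ell}^{(2)}$. For these the dual canonical basis satisfies our congruence (\S\ref{subsec:limit}), and we prove nothing about the comparison.

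The closest earlier result is Kashiwara's observation \cite{K12} that the simple characters of an ordinary quiver Hecke algebra of type $A_1^{(1)}$ depend on the parameters; the example in \S\ref{subsec:A1} is its counterpart for superalgebras. Tsuchioka \cite{T2} found negative structure constants for $\B$ in several nonsymmetric types, which rules out an agreement of the two bases there. No such argument is available in symmetric type, where the structure constants are positive even in the presence of $\pi$ (\S\ref{subsec:positivity}).

\section{Preliminaries}

\subsection{Canonical bases}\label{subsec:canonical}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and write $i\cdot j=d_ia_{ij}$. We call $A$ connected if its Dynkin diagram is connected. Let $\f$ be the $\mathbb Q(v)$-algebra with generators $\theta_i$ attached to $(I,\cdot)$, and let $\B$ be its canonical basis \cite[Chapters~1 and~14]{L}. The antiautomorphism of $\f$ fixing each $\theta_i$ preserves $\B$ \cite[Theorem~14.4.3]{L}.

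By a \emph{monomial} we mean an expression
\[
 \m=\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)},\qquad i_t\in I,\ n_t\in\mathbb N,
\]
in which adjacent vertices may coincide. We use the same letter for its value in $\f$. The residue $\kappa_i(\m)$ is attached to the expression, and it is additive under concatenation. For $b\in\pm\B$, let $b^*(\m)\in\mathbb Z$ be the coefficient of $b$ in $\m$, evaluated at $v=1$.

For a weight $\mu$, let $\mu_i$ be its value on the $i$-th simple coroot. For a dominant weight $\lambda$, let $V(\lambda)$ be the simple module of the quantum group with highest weight vector $\eta_\lambda$. The algebra $\f$ acts on it by $\theta_i\mapsto F_i$. Put
\[
 \B(\lambda)=\{b\in\B;\ b\eta_\lambda\neq0\}.
\]
The vectors $b\eta_\lambda$, $b\in\B(\lambda)$, form the canonical basis of $V(\lambda)$ \cite[Theorem~14.4.11]{L}. Since the annihilator of $\eta_\lambda$ is $\sum_i\f\theta_i^{\lambda_i+1}$, we have $\B(\lambda')\subset\B(\lambda)$ whenever $\lambda'$ and $\lambda-\lambda'$ are dominant.

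Let $w=s_{j_r}\cdots s_{j_1}$ be a reduced expression in the Weyl group. We set
\[
 \m_{w,\lambda}=\theta_{j_r}^{(n_r)}\cdots\theta_{j_1}^{(n_1)},\qquad
 n_t=(s_{j_{t-1}}\cdots s_{j_1}\lambda)_{j_t},\qquad
 \eta_{w\lambda}=\m_{w,\lambda}\eta_\lambda .
\]
We need the following consequence of Kashiwara's theory of extremal vectors \cite[\S8.2]{K94}:
\begin{equation}\label{eq:extremal}
 \text{the nonzero vectors $b\eta_{w\lambda}$, $b\in\B$, are distinct canonical basis elements of $V(\lambda)$.}
\end{equation}

\subsection{Quiver Hecke superalgebras}\label{subsec:super}
Fix a parity $p:I\to\{0,1\}$ such that $a_{ij}$ is even for every odd vertex $i$ and every $j$. Let $\kk$ be an algebraically closed field with $\operatorname{char}\kk\ne2$. The \emph{parameters} are polynomials
\[
 Q_{ii}=0,\qquad Q_{ij}(y,z)=\sum_{d_ir+d_js=-i\cdot j}t_{ij;r,s}\,y^rz^s\quad(i\neq j)
\]
over $\kk$, such that $t_{ij;r,s}=t_{ji;s,r}$, $t_{ij;-a_{ij},0}\neq0$, and
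\begin{equation}\label{eq:even}
 Q_{ij}(-y,z)=Q_{ij}(y,z)\quad\text{if $i$ is odd.}
\end{equation}

Let $\gamma\in\mathbb N[I]$ have height $n$. The quiver Hecke superalgebra $R(\gamma)$ of \cite{KKT} is generated by $x_1,\ldots,x_n$, $\tau_1,\ldots,\tau_{n-1}$ and orthogonal idempotents $e(\nu)$ with sum $1$, where $\nu=(\nu_1,\ldots,\nu_n)$ runs over the words with sum $\gamma$. With $p_r=p(\nu_r)$ and $Q=Q_{\nu_r\nu_{r+1}}$, the relations are
\begin{gather}
 x_re(\nu)=e(\nu)x_r,\quad \tau_re(\nu)=e(s_r\nu)\tau_r,\quad
 x_rx_se(\nu)=(-1)^{p_rp_s}x_sx_re(\nu)\quad(r\ne s),\label{eq:R1}\\
 \begin{gathered}
 \tau_rx_se(\nu)=(-1)^{p_rp_{r+1}p_s}x_s\tau_re(\nu)\quad(s\ne r,r+1),\\
 \tau_r\tau_se(\nu)=(-1)^{p_rp_{r+1}p_sp_{s+1}}\tau_s\tau_re(\nu)\quad(|r-s|>1),
 \end{gathered}\label{eq:R2}\\
 \bigl(\tau_rx_{r+1}-(-1)^{p_rp_{r+1}}x_r\tau_r\bigr)e(\nu)
 =\bigl(x_{r+1}\tau_r-(-1)^{p_rp_{r+1}}\tau_rx_r\bigr)e(\nu)
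 =\delta_{\nu_r,\nu_{r+1}}e(\nu),\label{eq:R3}\\
 \tau_r^2e(\nu)=Q(x_r,x_{r+1})e(\nu),\label{eq:R4}\\
 (\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}\,\overline Q\,e(\nu),\label{eq:R5}
\end{gather}
where
\[
 \overline Q=\begin{cases}
 \dfrac{Q(x_{r+2},x_{r+1})-Q(x_r,x_{r+1})}{x_{r+2}-x_r},&\text{if }p_r=0;\\[10pt]
 (-1)^{p_{r+1}}(x_{r+2}-x_r)\dfrac{Q(x_{r+2},x_{r+1})-Q(x_r,x_{r+1})}{x_{r+2}^2-x_r^2},&\text{if }p_r=1.
 \end{cases}
\]
The algebra is graded by $\deg x_re(\nu)=\nu_r\cdot\nu_r$ and $\deg\tau_re(\nu)=-\nu_r\cdot\nu_{r+1}$.

By a \emph{simple module} we mean a simple graded $R(\gamma)$-module for some $\gamma$. It is finite dimensional, and it remains simple when the grading is forgotten. Simple graded supermodules remain simple when the parity is forgotten \cite{KKO}, so they are included.

A monomial $\m=\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)}$ of degree $\gamma$ determines the word $\nu_\m=(i_1^{n_1},\ldots,i_r^{n_r})$. The \emph{character} of a finite dimensional $R(\gamma)$-module $M$ is given by
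\[
 \chi_M(\m)=\frac{\dim e(\nu_\m)M}{n_1!\cdots n_r!},
\]
and by zero on monomials of other degrees. By the categorification theorem of \cite{KKO}, the characters of the simple modules, taken up to isomorphism and grading shift, form a basis of the graded dual of the integral form of $\f$ at $v=1$. In particular,
\begin{equation}\label{eq:determined}
 \text{simple modules with equal characters are isomorphic as ungraded modules.}
\end{equation}

We say that $b\in\pm\B$ is \emph{realized} if $b^*=\pm\chi_L$ for some simple module $L$. If the simple modules gave the dual canonical basis of $\f$, or of the covering algebra, then every element of $\B$ would be realized. If the simple modules of the cyclotomic quotient attached to $\lambda$ gave the dual canonical basis of $V(\lambda)$, then every element of $\B(\lambda)$ would be realized.

\section{Parity of the characters of simple modules}

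In this section, we fix an odd vertex $i$ and prove Theorem~\ref{thm:intro-parity}. We express $\chi_L(\m)$ as the rank of a bilinear form on $L$, and compute the effect on this form of a sign change at the vertex $i$.

\subsection{Two symmetries}

\begin{lemma}\label{lem:symmetries}
The algebra $R(\gamma)$ has an antiautomorphism $\psi$ fixing all $e(\nu),x_r,\tau_r$, and an automorphism $\sigma$ fixing all $e(\nu)$ such that
\[
 \sigma(x_re(\nu))=(-1)^{\delta_{\nu_r,i}}x_re(\nu),\qquad
 \sigma(\tau_re(\nu))=(-1)^{\delta_{\nu_r,i}\delta_{\nu_{r+1},i}}\tau_re(\nu).
\]
They are commuting involutions and preserve the grading.
\end{lemma}

\begin{proof}
By \eqref{eq:even}, a variable on an odd strand occurs in $Q$, and in the fractions defining $\overline Q$, only through its square. Such a square commutes with every $x_s$. Hence the right-hand sides of \eqref{eq:R4} and \eqref{eq:R5} are unchanged when all products are reversed. Reversal preserves the families \eqref{eq:R1} and \eqref{eq:R2}, and it exchanges the two families in \eqref{eq:R3}. This gives $\psi$.

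For $\sigma$, the two sides of each relation in \eqref{eq:R1} and \eqref{eq:R2} acquire the same sign. The terms on the left of \eqref{eq:R3} acquire a common sign, which is $+1$ if $\nu_r=\nu_{r+1}$. Both sides of \eqref{eq:R4} are fixed, by \eqref{eq:even}.

The two terms on the left of \eqref{eq:R5} cross the same pairs of strands, so they acquire a common sign. The right-hand side vanishes unless $(\nu_r,\nu_{r+1},\nu_{r+2})=(j,j',j)$ with $j\ne j'$. If $j=i$, then the common sign is $-1$. In this case $x_{r+2}-x_r$ changes sign and the fraction in $\overline Q$ does not. If $j\neq i$, then the common sign is $+1$, and $\overline Q$ is fixed by \eqref{eq:even}. This gives $\sigma$. The last assertion can be read off on the generators.
\end{proof}

\subsection{Divided powers}
Let $\m=\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)}$ have degree $\gamma$. Choose a reduced expression $s_{c_1}\cdots s_{c_h}$ for the longest element of $S_{n_1}\times\cdots\times S_{n_r}$, and put
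\[
 \tau_\m=\tau_{c_1}\cdots\tau_{c_h}e(\nu_\m).
\]
Since $Q_{jj}=0$, the factors that occur satisfy the braid and commutation relations up to sign. Thus $\tau_\m$ is independent of the reduced expression up to sign. The block of length $n_t$ contributes $\binom{n_t}2$ factors. It follows that
\begin{equation}\label{eq:tau}
 \psi(\tau_\m)=\pm\tau_\m,\qquad \sigma(\tau_\m)=(-1)^{\kappa_i(\m)}\tau_\m .
\end{equation}

\begin{lemma}\label{lem:rank}
The rank of $\tau_\m$ on a finite dimensional $R(\gamma)$-module $M$ is $\chi_M(\m)$.
\end{lemma}

\begin{proof}
The algebra $R(nj)$ is the nilHecke algebra if $j$ is even and the odd nilHecke algebra if $j$ is odd. Let $\tau$ be the element attached to $\theta_j^{(n)}$, and let $x=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. By \cite{KL,EKL}, we have $\tau x\tau=\pm\tau$, and $R(nj)$ has a full system of $n!\times n!$ homogeneous matrix units, one of the diagonal ones being the idempotent $\pm x\tau$.

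Apply this to each block of $\nu_\m$. Homogeneous elements coming from different blocks commute up to sign, and the diagonal matrix units are even. Hence $e(\nu_\m)$ is a sum of $n_1!\cdots n_r!$ equivalent orthogonal idempotents. One of them has the form $e_\m=\pm x_\m\tau_\m$, with $x_\m$ a product of the generators $x_s$, and it satisfies $\tau_\m e_\m=\pm\tau_\m$. So $\tau_\m$ and $e_\m$ have the same kernel on $M$, and the rank of $e_\m$ is $\chi_M(\m)$.
\end{proof}

\subsection{The congruence}

\begin{theorem}\label{thm:parity}
For every simple module $L$ there is a sign $\epsilon_i(L)$ such that
\[
 \chi_L(\m)\equiv0\pmod 2\qquad\text{whenever}\quad(-1)^{\kappa_i(\m)}\ne\epsilon_i(L).
\]
\end{theorem}

\begin{proof}
The dual of $L$ with respect to $\psi$ and the twist of $L$ by $\sigma$ are simple modules. They have the same character as $L$, because $\psi$ and $\sigma$ fix the idempotents $e(\nu)$. By \eqref{eq:determined}, there are a nondegenerate bilinear form $(\,,\,)$ on $L$ and a linear automorphism $s$ of $L$ such that
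\[
 (hu,u')=(u,\psi(h)u'),\qquad s(hu)=\sigma(h)s(u)\qquad(h\in R(\gamma),\ u,u'\in L).
\]
By Schur's lemma, a form with the first property is unique up to a scalar. In particular, it is symmetric or skew-symmetric. Likewise $s^2$ is a scalar, and we rescale $s$ so that $s^2=1$. As $\sigma$ commutes with $\psi$, the form $(su,su')$ also has the first property. Therefore
\[
 (su,su')=\epsilon\,(u,u')
\]
for some $\epsilon=\pm1$. We set $\epsilon_i(L)=\epsilon$.

Consider the form $C(u,u')=(\tau_\m u,u')$. By Lemma~\ref{lem:rank}, its rank is $\chi_L(\m)$. By \eqref{eq:tau}, it is symmetric or skew-symmetric, and
\[
 C(su,su')=(-1)^{\kappa_i(\m)}(s\tau_\m u,su')=(-1)^{\kappa_i(\m)}\epsilon\,C(u,u').
\]
Suppose that $(-1)^{\kappa_i(\m)}\epsilon=-1$. Since $\operatorname{char}\kk\neq2$, the space $L$ is the sum of the two eigenspaces of $s$, and $C$ vanishes on each of them. Its matrix thus has the shape $\left(\begin{smallmatrix}0&D\\ \pm D^{T}&0\end{smallmatrix}\right)$, whose rank is even.
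\end{proof}

We call $b\in\pm\B$ \emph{mixed at $i$} if there are monomials $\m,\m'$ such that $b^*(\m)$ and $b^*(\m')$ are odd and $\kappa_i(\m)\neq\kappa_i(\m')$. This notion involves neither $\kk$ nor the parameters.

\begin{corollary}\label{cor:mixed}
An element of $\pm\B$ that is mixed at an odd vertex is not realized.
\end{corollary}

\section{Mixed elements of the canonical basis}

We now construct mixed elements, first in $\f$ and then in highest weight modules.

\subsection{Quivers with automorphism}\label{subsec:geometry}
We recall what we need from \cite[Chapters~12--14]{L}. There is a finite graph with an automorphism whose orbits on vertices are indexed by $I$. The orbit $j$ has $d_j$ vertices and contains no edge, and each of its vertices lies on exactly $-a_{jj'}$ edges to the orbit $j'\ne j$ \cite[Proposition~14.1.2]{L}. We orient the graph so that all edges between two given orbits point the same way, and regard $\gamma\in\mathbb N[I]$ as a dimension vector which is constant on orbits. Let $E_\gamma$ be the space of representations on a fixed graded space $V$ of dimension $\gamma$.

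For a monomial $\m=\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)}$ of degree $\gamma$, let $\mathcal F_\m$ be the variety of pairs formed by a point of $E_\gamma$ and a flag of subrepresentations $V=V^0\supset\cdots\supset V^r=0$ with $\dim V^{t-1}/V^t=n_ti_t$. It is smooth and irreducible, and the projection $\varpi_\m:\mathcal F_\m\to E_\gamma$ is proper. The direct image $\mathcal L_\m$ of the constant perverse sheaf is a direct sum of shifts of simple perverse sheaves.

The elements of $\B$ of degree $\gamma$ correspond to those simple perverse sheaves occurring in Lusztig's construction that are stable under the automorphism. The coefficient of $b$ in $\m$ is the graded trace of an operator of finite order on the multiplicity space of the corresponding sheaf in $\mathcal L_\m$. This coefficient lies in $\mathbb Z[v,v^{-1}]$. Hence
\begin{equation}\label{eq:one}
 b^*(\m)=\pm1\quad\text{if the multiplicity space has dimension one.}
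\end{equation}

\subsection{A pair of orthogonal representations}
Let $k\ne i$ be two vertices in the same connected component, and choose a shortest path $k=k_0,k_1,\ldots,k_h=i$ in the Dynkin diagram. We orient the edges from the orbit $k_{r-1}$ to the orbit $k_r$. Let $\Gamma$ be the full subquiver on these orbits. It has no other arrows, because the path is shortest. Put
\[
 e=\frac{d_i}{\gcd(d_i,d_k)},\qquad e'=\frac{d_k}{\gcd(d_i,d_k)},
\]
and define $\alpha,\beta\in\mathbb Z[I]$ by
\begin{equation}\label{eq:alpha}
 \alpha=e\sum_{r=0}^h\Bigl(\prod_{t=1}^r|a_{k_tk_{t-1}}|\Bigr)k_r-e'\,i,\qquad
 \beta=\sum_{r=0}^hk_r .
\end{equation}

\begin{lemma}\label{lem:orthogonal}
There are representations $X$ and $Y$ of $\Gamma$, of dimensions $\alpha$ and $\beta$, such that $\Hom(X,Y)=\Ext^1(X,Y)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the representation of dimension $\beta$ in which every arrow acts by $1$. Write $P_u$ for the indecomposable projective representation at a vertex $u$ of $\Gamma$, and put
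\[
 P^0=\bigoplus_{u\in k}P_u^{\oplus e},\qquad P^1=\bigoplus_{u'\in i}P_{u'}^{\oplus e'} .
\]
Each of them has $ed_k=e'd_i$ indecomposable summands. Join a summand $P_u$ to a summand $P_{u'}$ if $\Gamma$ has a path from $u$ to $u'$. The automorphism is transitive on each orbit, so the degree in this bipartite graph is constant on each side. The sides have equal size and the graph has an edge, so it is regular of positive degree. By Hall's marriage theorem it has a perfect matching.

Choose a path for each matched pair. These paths define a homomorphism $\phi:P^1\to P^0$, and the induced map
\[
 \phi^*:\Hom(P^0,Y)\longrightarrow\Hom(P^1,Y)
\]
is given by a permutation matrix. The vertices in the orbit $i$ are sinks of $\Gamma$. So $P^1$ is a sum of simple representations, each of which embeds in $Y$, and the homomorphisms $P^1\to Y$ have no common kernel. They all factor through $\phi$, so $\phi$ is injective.

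Let $X$ be the cokernel of $\phi$. Then $\Hom(X,Y)=\ker\phi^*=0$ and $\Ext^1(X,Y)=\operatorname{coker}\phi^*=0$. The number of paths from the orbit $k$ to a given vertex of the orbit $k_r$ is $\prod_{t=1}^r|a_{k_tk_{t-1}}|$, which gives $\dim X=\alpha$.
\end{proof}

\subsection{Mixed elements in the negative part}
For $\gamma\in\mathbb N[I]$ supported on the path, we write
\[
 \theta_\gamma=\theta_{k_0}^{(\gamma_{k_0})}\theta_{k_1}^{(\gamma_{k_1})}\cdots\theta_{k_h}^{(\gamma_{k_h})}.
\]
Every point of $E_\gamma$ has exactly one flag of this type. So $\mathcal L_{\theta_\gamma}$ is the constant perverse sheaf on $E_\gamma$, and $\theta_\gamma\in\pm\B$.

\begin{proposition}\label{prop:mixed}
Let $b=\theta_{\alpha+\beta}$. Then $b^*(\theta_\beta\theta_\alpha)=\pm1$. If the vertex $i$ is odd and $e'$ is odd, then $b$ is mixed at $i$.
\end{proposition}

\begin{proof}
Let $\m=\theta_\beta\theta_\alpha$. A flag of type $\m$ is determined by its member of dimension $\alpha$, and it consists of subrepresentations if and only if that member is one. Thus $\mathcal F_\m$ is the variety of pairs $(M,M')$, where $M\in E_{\alpha+\beta}$ and $M'\subset M$ is a subrepresentation of dimension $\alpha$.

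As in Schofield's work \cite{S}, the differential of $\varpi_\m$ at $(M,M')$ has the same kernel and cokernel as the usual map
\[
 \bigoplus_{u}\Hom\bigl(M'_u,(M/M')_u\bigr)\longrightarrow
 \bigoplus_{u\to u'}\Hom\bigl(M'_u,(M/M')_{u'}\bigr).
\]
These are $\Hom(M',M/M')$ and $\Ext^1(M',M/M')$. By Lemma~\ref{lem:orthogonal}, $\varpi_\m$ is \'etale at $(X\oplus Y,X)$. It is proper and its source is irreducible, so over a dense open subset of $E_{\alpha+\beta}$ it is a connected finite \'etale covering.

On this subset $\mathcal L_\m$ is, up to shift, the local system of a transitive permutation representation. The trivial local system occurs in it exactly once. Hence the constant perverse sheaf has total multiplicity one in $\mathcal L_\m$, and \eqref{eq:one} gives $b^*(\m)=\pm1$.

We also have $b^*(\theta_{\alpha+\beta})=1$, and
\[
 \kappa_i(\theta_{\alpha+\beta})-\kappa_i(\theta_\beta\theta_\alpha)
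 \equiv\binom{\alpha_i+1}2-\binom{\alpha_i}2=\alpha_i\pmod 2 ,
\]
where $\alpha_i$ is the coefficient of $i$ in $\alpha$. If $i$ is odd, then $a_{ik_{h-1}}$ is even, so $\alpha_i\equiv e'\pmod2$ by \eqref{eq:alpha}. This proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:general}
Assume that $A$ is connected, and that there are an odd vertex $i$ and a vertex $k\ne i$ such that $d_k/\gcd(d_i,d_k)$ is odd. Then some element of $\B$ is not realized, for any $\kk$ and any parameters. This applies whenever $A$ is connected and has at least two odd vertices.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:mixed} with Corollary~\ref{cor:mixed}. If $i$ and $k$ are both odd, then one of the coprime integers $e,e'$ is odd. So the hypothesis holds after exchanging $i$ and $k$ if necessary.
\end{proof}

\subsection{Mixed elements in highest weight modules}
The element $\theta_{\alpha+\beta}$ may annihilate $\eta_\lambda$ when $\lambda$ is small. The next lemma allows us to apply it to any extremal vector instead.

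\begin{lemma}\label{lem:insert}
Let $b\in\pm\B$ be mixed at $i$, and suppose that $b\eta_{w\lambda}\ne0$ for some $w$. Then $\B(\lambda)$ contains an element that is mixed at $i$.
\end{lemma}

\begin{proof}
We may assume that $b\in\B$. By \eqref{eq:extremal}, $b\eta_{w\lambda}=c\eta_\lambda$ for some $c\in\B(\lambda)$. Let $\m$ be a monomial. We compare the coefficients of $c\eta_\lambda$ on the two sides of $(\m\,\m_{w,\lambda})\eta_\lambda=\m\,\eta_{w\lambda}$, using \eqref{eq:extremal} again. This gives
\[
 c^*(\m\,\m_{w,\lambda})=b^*(\m).
\]
Since $\kappa_i(\m\,\m_{w,\lambda})=\kappa_i(\m)+\kappa_i(\m_{w,\lambda})$, the element $c$ is mixed at $i$.
\end{proof}

To verify the hypothesis, we use a standard fact on integrable modules in rank one:
\begin{equation}\label{eq:sl2}
 \text{if $u\in V(\lambda)$ is nonzero of weight $\mu$ and $0\leqslant n\leqslant\mu_j$, then $\theta_j^{(n)}u\ne0$.}
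\end{equation}

\begin{theorem}\label{thm:symmetric}
Assume that $A$ is symmetric and connected, that $|I|\geqslant2$, and that some vertex is odd. Let $\lambda$ be a dominant weight with $\lambda_j>0$ for some $j$. Then some element of $\B(\lambda)$ is not realized, for any $\kk$ and any parameters.
\end{theorem}

\begin{proof}
Let $i$ be an odd vertex and $k$ a neighbor of $i$. Then $d_i=d_k$, and $a=-a_{ik}=-a_{ki}$ is even and positive. In \eqref{eq:alpha} we have $\alpha=k+(a-1)i$ and $\beta=k+i$. By Proposition~\ref{prop:mixed} and the antiautomorphism of \S\ref{subsec:canonical}, both
\[
 b=\theta_k^{(2)}\theta_i^{(a)}\qquad\text{and}\qquad b'=\theta_i^{(a)}\theta_k^{(2)}
\]
are mixed at $i$. For $\mu=w\lambda$, two applications of \eqref{eq:sl2} show that
\begin{align}
 b\eta_\mu&\ne0\quad\text{if }\mu_i\geqslant a\text{ and }\mu_k\geqslant2-a^2,\label{eq:first}\\
 b'\eta_\mu&\ne0\quad\text{if }\mu_k\geqslant2\text{ and }\mu_i\geqslant-a.\label{eq:second}
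\end{align}

Choose a shortest path $j_0,\ldots,j_r$ from $\{j;\ \lambda_j>0\}$ to $\{i,k\}$, and let $\mu=s_{j_{r-1}}\cdots s_{j_0}\lambda$. Each reflection subtracts a positive multiple of a simple root at a vertex outside $\{i,k\}$, and makes the coordinate at the next vertex of the path positive. Hence $\mu_i$ and $\mu_k$ are nonnegative and not both zero. There are four cases.
\begin{enumerate}
\item If $\mu_k\geqslant2$, then $\mu$ satisfies \eqref{eq:second}.
\item If $\mu_k=1$, then $(s_k\mu)_i=\mu_i+a$ and $(s_k\mu)_k=-1$, so $s_k\mu$ satisfies \eqref{eq:first}.
\item If $\mu_k=0$ and $\mu_i\geqslant a$, then $\mu$ satisfies \eqref{eq:first}.
\item If $\mu_k=0$ and $0<\mu_i<a$, then $(s_i\mu)_i=-\mu_i$ and $(s_i\mu)_k=a\mu_i$, so $s_i\mu$ satisfies \eqref{eq:second}.
\end{enumerate}
In each case, Lemma~\ref{lem:insert} and Corollary~\ref{cor:mixed} give the assertion.
\end{proof}

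\subsection{Positivity for covering algebras}\label{subsec:positivity}
We check that Theorem~\ref{thm:symmetric} is not accounted for by negative structure constants that disappear at $\pi=1$. This subsection is not used elsewhere. Assume that every vertex is odd and that all $d_j=1$.

Let $\mathcal U$ be either the covering version of $\f$ or the modified quantum covering group, with its canonical basis over $\mathbb Z[v^{\pm1},\pi]/(\pi^2-1)$ \cite{CHW,Cl}. At $\pi=1$ this is Lusztig's canonical basis. Adjoin $\mathbf t$ with $\mathbf t^2=-1$. The twistor of \cite{CFLW} is an additive bijection of $\mathcal U[\mathbf t]$ which fixes $\mathbf t$ and is semilinear for $v\mapsto\mathbf t^{-1}v$, $\pi\mapsto-\pi$. It is multiplicative up to a power of $\mathbf t$ on homogeneous elements, and it multiplies each canonical basis element by a power of $\mathbf t$ \cite{CFLW,Cl}.

\begin{proposition}
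The structure constants of multiplication in $\mathcal U$ lie in $\mathbb N[v^{\pm1}]+\pi\,\mathbb N[v^{\pm1}]$.
\end{proposition}

\begin{proof}
Let $m(v,\pi)=\sum_n(m_n+m'_n\pi)v^n$ be a structure constant. The twistor gives $m(\mathbf t^{-1}v,-\pi)=\mathbf t^{c}\,m(v,\pi)$ for some integer $c$. So $m_n\ne0$ implies $\mathbf t^{-n}=\mathbf t^c$, whereas $m'_n\neq0$ implies $\mathbf t^{-n}=-\mathbf t^c$. Hence at most one of $m_n,m'_n$ is nonzero. Their sum is a coefficient of $m(v,1)$. It is nonnegative by \cite[Theorem~14.4.13]{L} in the case of $\f$, and by the positivity theorem of Fang and He \cite{FH} for multiplication in modified quantum groups of symmetric type in the other case.
\end{proof}

\section{Examples}

\subsection{Example in type \texorpdfstring{$A_1^{(1)}$}{A1(1)}}\label{subsec:A1}
Let $I=\{0,1\}$ and $a_{01}=a_{10}=-2$, with both vertices odd. We write a character as a sum of words, the coefficient of $[\nu]$ being its value on $\theta_{\nu_1}\cdots\theta_{\nu_n}$. For $b=\theta_1^{(2)}\theta_0^{(2)}$, we have
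\[
 b^*=4\,[1100]+[1010]
\]
(compare \cite[\S14.5.5]{L}). Each of the two terms is the character of a simple module. The second belongs to the one-dimensional module on which all $x_r$ and $\tau_r$ act by zero.

For the first, take the super tensor product of the two-dimensional simple modules of the odd nilHecke algebras on the strands $11$ and $00$, and let $\tau_2$ act by zero. The only relation that needs checking is $Q_{10}(x_2,x_3)=0$. It holds because $x_2^2=x_3^2=0$ on this module, and because \eqref{eq:even} excludes the term $x_2x_3$ from $Q_{10}$. For an ordinary quiver Hecke algebra that term is allowed, and the splitting occurs only when its coefficient vanishes \cite{K12}.

\subsection{Example in type \texorpdfstring{$D_{\ell+1}^{(2)}$}{D(2)}}\label{subsec:D}
Let $I=\{0,1,\ldots,\ell\}$ be a path with $\ell\geqslant2$. Let $a_{01}=a_{\ell,\ell-1}=-2$, and let the other entries for adjacent vertices be $-1$. Then $d_0=d_\ell=1$ and the other $d_j$ equal $2$. The vertices $0$ and $\ell$ are odd. With $i=0$ and $k=\ell$, both vectors in \eqref{eq:alpha} have all coordinates equal to $1$. Thus
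\[
 b=\theta_\ell^{(2)}\cdots\theta_1^{(2)}\theta_0^{(2)}
\]
is mixed at $0$.

\begin{proposition}\label{prop:D}
In type $D^{(2)}_{\ell+1}$, if $\lambda$ is dominant and $\lambda_j>0$ for some $j$, then some element of $\B(\lambda)$ is not realized.
\end{proposition}

\begin{proof}
By the inclusion $\B(\lambda')\subset\B(\lambda)$ in \S\ref{subsec:canonical}, we may assume that $\lambda$ is fundamental. By \eqref{eq:sl2}, an extremal weight $\mu$ has $b\eta_\mu\ne0$ if
\begin{equation}\label{eq:D}
 \mu_0\geqslant2,\qquad\mu_1,\ldots,\mu_{\ell-1}\geqslant0,\qquad\mu_\ell\geqslant-2 .
\end{equation}
The level $K=\mu_0+2(\mu_1+\cdots+\mu_{\ell-1})+\mu_\ell$ is constant on the orbit of $\lambda$ and equals $1$ or $2$. Introduce coordinates $z_1,\ldots,z_\ell$ by
\[
 \mu_0=K-2z_1,\qquad\mu_r=z_r-z_{r+1}\quad(0<r<\ell),\qquad\mu_\ell=2z_\ell .
\]
The Weyl group permutes the $z_r$, and it acts on each of them separately by $z\mapsto-z$ and $z\mapsto K-z$. As $K\in\{1,2\}$, the interval $[-1,K/2-1]$ is a fundamental domain for the group generated by these two reflections. So the orbit of $\lambda$ contains a weight with $K/2-1\geqslant z_1\geqslant\cdots\geqslant z_\ell\geqslant-1$, which is \eqref{eq:D}. Now apply Lemma~\ref{lem:insert} and Corollary~\ref{cor:mixed}.
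\end{proof}

\subsection{The case where the congruence gives no obstruction}\label{subsec:limit}
The arithmetic hypothesis of Theorem~\ref{thm:general} is necessary for the existence of mixed elements.

\begin{proposition}
If $d_k/\gcd(d_i,d_k)$ is even for every $k\ne i$, then no element of $\B$ is mixed at $i$.
\end{proposition}

\begin{proof}
Dividing all $d_j$ by their greatest common divisor does not change the integers $b^*(\m)$. So we may assume that $d_i$ is odd and that the other $d_k$ are even. Then every $j\cdot k$ is even. Hence $\f$ has a ring automorphism $\iota$ with $\iota(v)=-v$ and $\iota(\theta_j)=\theta_j$, compatible with the bilinear form and the bar involution. It satisfies $\iota(\m)=(-1)^{\kappa_i(\m)}\m$. By the characterization of $\pm\B$ in \cite[Theorem~14.2.3]{L}, it preserves $\pm\B$.

We claim that $\iota(b)=\epsilon_b\,b$ for a sign $\epsilon_b$. If $b\ne1$, then by \cite[Theorem~14.3.2]{L} there are $j\in I$, $n>0$ and $b'\in\pm\B$ such that $b\equiv\theta_j^{(n)}b'\not\equiv0$ modulo $\theta_j^{n+1}\f$, and this subspace is spanned by a subset of $\B$. By induction on the degree, $\iota(b)\equiv\pm b$ modulo this subspace. Since $\iota(b)\in\pm\B$, the claim follows.

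Let $c(v)$ be the coefficient of $b$ in $\m$. Then $c(-v)=(-1)^{\kappa_i(\m)}\epsilon_b\,c(v)$ and $c(v^{-1})=c(v)$. If $c(1)$ is odd, the second identity shows that the constant term of $c$ is nonzero. The first then gives $(-1)^{\kappa_i(\m)}=\epsilon_b$.
\end{proof}

\end{document}
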